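\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Degenerate viscous Hamilton--Jacobi equations]{Optimal boundary regularity for degenerate viscous Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Lipschitz viscosity solutions of $u_t+\lambda u+H(z,Du)=x_d^\alpha a_{ij}D_{ij}u$ near the degenerate boundary $\{x_d=0\}$. The Hamiltonian is smooth and strictly convex, with no smallness, decay, or sign condition on the drift. In the critical case $\alpha=1$, we prove that the diffusion prevents shocks along the boundary, although it vanishes there. State-constraint solutions are $C^1$ up to the boundary. Their normal derivative has modulus of continuity $|\log r|^{-1}$, their tangential derivatives have modulus $|\log r|^{-2}$, and both moduli are optimal. For the Dirichlet problem, the tangential spatial gradient is continuous, and the solution is $C^1$ away from a nowhere dense free boundary. For every $\alpha\in(1,2)$, shocks on the boundary do occur.
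\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $d\in\mathbb N$, $\alpha\in(0,2)$, and $\lambda\ge0$. For $z=(t,x)$ with $x=(x',x_d)\in\bR^d_+$, put
\[
\sP[u]=u_t+\lambda u+H(z,Du)-x_d^\alpha a_{ij}(z)D_{ij}u,
\]
where $(a_{ij})$ is uniformly elliptic and $H$ is strictly convex in the gradient. We consider
\begin{equation}\label{eq:main}
\sP[u]=0\quad\text{in }\{x_d>0\},
\end{equation}
with either the Dirichlet condition $u=0$ in the viscosity sense or the state-constraint condition on $\{x_d=0\}$. Dong, Phan, and Tran \cite{DPT1} raised the problem of the optimal regularity near $\{x_d=0\}$ for \eqref{eq:main} with $a_{ij}=\delta_{ij}$, and named it as the main motivation for their linear theory. We solve this problem for Lipschitz solutions and smooth, strictly convex Hamiltonians.

The rescaling $u\mapsto s^{-1}u(sz)$ preserves Lipschitz bounds and multiplies the diffusion by $s^{\alpha-1}$. When $\alpha<1$, the diffusion dominates at small scales, and a Lipschitz solution vanishing on the boundary is $C^{1,1-\alpha}$ in $x$ for elementary reasons (Remark \ref{rem:sub}). When $\alpha>1$, the Hamiltonian dominates, and we show that the Lipschitz bound cannot be improved, even along the boundary.

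The main case is $\alpha=1$, where neither term is a perturbation of the other. On $\{x_d=0\}$ the equation is formally of first order, so one might expect shocks there. We prove that there are none. For state-constraint solutions, we obtain the sharp estimate
\begin{equation}\label{eq:show}
|D^2_{t,x}u(z)|\le \frac{N}{x_d\,|\log x_d|^{2}}\qquad\text{near }\{x_d=0\}.
\end{equation}
For the Dirichlet problem, the boundary splits into an open set where the datum acts, an open set where \eqref{eq:show} holds, and a free boundary between them. We determine the regularity on the two open sets and show that $D_{x'}u$ is continuous across the free boundary. The precise statements are Theorems \ref{thm:sc}--\ref{thm:opt}.

\subsection{Related literature}
Weighted Sobolev estimates for the linear equations associated with \eqref{eq:main} were proved in \cite{DPT1,DPT2}. For boundary regularity of fully nonlinear equations with a power degeneracy, see \cite{LY,Yun}. The closest result on \eqref{eq:main} that we know is \cite[Theorem 6.1]{DPT2}. It assumes $|H(z,p)|\le N\min\{x_d^\beta,1\}|p|+Nx_d^\alpha h(z)$ with $\beta\ge1$, so that $H$ is a perturbation of the linear operator. Dong and Ryu \cite[Section 6]{DR} obtain an analogous result for $\alpha=2$, and they record slower decay of $H$ at the boundary as an open problem. Here $H$ need not decay at all, but it must be convex.

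For $\alpha=1$, much is known when the drift points strictly into the domain; see \cite{DH,Koch,EM} for linear estimates. Smooth solutions of nonlinear equations with Wright--Fisher noise were constructed in \cite{BCCD,CD} by adding a sufficiently strong inward drift. Bellman equations under related invariance conditions were studied in \cite{BCR,CCR}. In our problem the drift $-H_p(z,Du)$ depends on the solution. Its normal component can vanish on the boundary, and this is the source of the logarithms in \eqref{eq:show}.

Our boundary conditions are those of \cite{Soner,CIL}; see \cite{LL,BD} for uniformly elliptic diffusions and \cite{AT} for Lipschitz estimates with degenerate diffusions. A comparable critical phenomenon is Silvestre's theorem \cite{Sil} that solutions of $u_t+H(Du)+(-\Delta)^{1/2}u=0$ are $C^{1,\sigma}$. In our setting no H\"older estimate for the gradient holds. Half-space Liouville theorems were used to describe boundary gradients in \cite{Mon} for first-order equations, and in \cite{FPS} for superquadratic equations with constant diffusion.

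\subsection{Ideas of the proof}
Consider $u_t+|Du|^2=x_d\Delta u$. On a normal line, $q=D_du$ satisfies the Riccati equation
\[
x_dD_dq=q^2+(u_t+|D_{x'}u|^2)-x_d\Delta_{x'}u .
\]
We first prove that $u$ is semiconcave in $(t,x')$. Hence the last term has a sign, and a kink of strength $\ep$ at scale $x_d$ lowers $q$ by about $\ep$ on passing to the next smaller dyadic scale. The state constraint keeps the middle term from cancelling this effect. On the other hand, strict convexity confines $q$ to an interval of length $O(\sqrt\ep)$ at all smaller scales. Thus the strengths $\ep_k$ at the scales $2^{-k}$ should satisfy $\sum_{m\ge k}\ep_m\le N\sqrt{\ep_k}$, which leads to the rate $k^{-2}$. We make this rigorous through two Liouville theorems, one nonlinear and one linear.

Several tools are adapted from earlier work. The comparison lemma combines Soner's inward shift \cite{Soner} with a logarithmic mollifier of Yamada--Watanabe type \cite{YW}. The semiconcavity proof uses a Bernstein-type corrector. The iteration on the quotient by $x_d$ in Lemma \ref{lem:hopf} follows Krylov \cite{Kry}.

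\subsection*{Organization of the paper}
Section \ref{sec:2} contains the definitions and the main results. Comparison and semiconcavity are proved in Section \ref{sec:3}, and the Liouville theorems in Section \ref{sec:4}. Theorems \ref{thm:sc} and \ref{thm:dir} are proved in Section \ref{sec:5}. The examples and the existence result occupy Section \ref{sec:6}.

\section{Viscosity solutions and main results}\label{sec:2}

\subsection{Cylinders and definition of solutions}
We write $y=x_d$ and $z=(z',y)$ with $z'=(t,x')\in\bR^d$, and we identify $z'$ with $(z',0)$. Let
\[
\nabla=(\partial_t,D),\qquad \nabla'=(\partial_t,D_{x'}),\qquad \Delta'=\Delta_{x'} .
\]
The cylinders adapted to $\alpha=1$ are
\[
\Gamma_r(z_0')=\{z':|z'-z_0'|<r\},\qquad C_r(z_0')=\Gamma_r(z_0')\times(0,r).
\]
The center is omitted when it is the origin.

\begin{assumption}\label{ass}
The matrix $(a_{ij})$ is smooth, symmetric, and positive definite on $\overline{C_1}$. The function $H$ is smooth on $\overline{C_1}\times\bR^d$, $H_{pp}$ is positive definite, and $H(z,p)/|p|\to\infty$ as $|p|\to\infty$, uniformly in $z$.
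\end{assumption}

\begin{definition}\label{def}
Let $u$ be Lipschitz on $\overline{C_1}$ and a viscosity solution of \eqref{eq:main} in $C_1$. A point $z_0\in\Gamma_1$ is \emph{active} if there is $\varphi\in C^2$ such that $u-\varphi$ has a local minimum at $z_0$ relative to $C_1\cup\Gamma_1$ and
\[
\varphi_t(z_0)+\lambda u(z_0)+H(z_0,D\varphi(z_0))<0 .
\]
Let $\cA$ be the set of active points. We call $u$ a \emph{state-constraint solution} if $\cA=\emptyset$. We say that $u$ \emph{solves the Dirichlet problem} if $u\le0$ on $\Gamma_1$ and $u=0$ on $\cA$. The same terms are used in other subsets of the half space.
\end{definition}

For Lipschitz solutions and coercive $H$, the last notion is the usual viscosity formulation of $u=0$. It includes every Lipschitz solution that vanishes on $\Gamma_1$. After subtracting a constant and adding a constant to $H$, a state-constraint solution becomes a negative solution of the Dirichlet problem.

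\subsection{Main results}

\begin{theorem}\label{thm:sc}
Let $\alpha=1$ and let Assumption \ref{ass} hold. Let $u$ be a state-constraint solution with $|u|+|\nabla u|\le L$. Then for all $z_0'\in\Gamma_{1/4}$ and $r\in(0,1/4]$,
\begin{equation}\label{eq:est}
\sup_{C_r(z_0')}x_d|\nabla^2u|+\osc_{C_r(z_0')}\nabla'u+\Big(\osc_{C_r(z_0')}D_du\Big)^2\le\frac{N}{|\log r|^2},
\end{equation}
where $N=N(d,\lambda,a_{ij},H,L)$. In particular, $u\in C^1(\overline{C_{1/8}})$. There $\nabla'u$ has modulus of continuity $N|\log r|^{-2}$, and $D_du$ has modulus $N|\log r|^{-1}$.
\end{theorem}

\begin{theorem}\label{thm:dir}
Let $\alpha=1$, let Assumption \ref{ass} hold, and let $u$ solve the Dirichlet problem.
\begin{enumerate}
\item[(i)] $D_{x'}u$ extends continuously to $C_1\cup\Gamma_1$. Moreover, $u_t$ has a limit at every $z_0'\in\Gamma_1$, unless $u(z_0'+z',0)=\tau\min\{t,0\}+o(|z'|)$ for some $\tau>0$.
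\item[(ii)] $\cA$ is open in $\Gamma_1$. If $z_0\in\cA$, then $q\mapsto H(z_0,qe_d)$ has two zeros $q_-<q_+$. The solution is $C^{1,\sigma}$ up to the boundary near $z_0$ for every
\[
0<\sigma<\min\{1,\gamma\},\qquad \gamma:=H_{p_d}(z_0,q_+e_d)/a_{dd}(z_0)>0,
\]
and $\nabla u(z_0)=(0,q_+e_d)$.
\item[(iii)] Near each point of $\Gamma_1\setminus\overline\cA$, $u$ is $C^1$ up to the boundary and satisfies \eqref{eq:est} for small $r$.
\item[(iv)] If $z_0\in\Gamma_1\cap\partial\cA$ and $\min_qH(z_0,qe_d)<0$, then $\nabla u$ has no limit at $z_0$.
\end{enumerate}
\end{theorem}

For example, if $H(z,0)<0$ on $\Gamma_1$, then the set where $u$ fails to be $C^1$ is exactly the free boundary $\Gamma_1\cap\partial\cA$. The next theorem shows that each term of \eqref{eq:est} is sharp and that $\alpha=1$ is the threshold.

\begin{theorem}\label{thm:opt}
Consider the equation $u_t+|Du|^2=x_d^\alpha\Delta u$.
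\begin{enumerate}
\item[(i)] For $\alpha=1$, the function $u=\int_0^{x_d}(2-\log s)^{-1}ds$ is a state-constraint solution, and $x_dD_{dd}u=(D_du)^2=(2-\log x_d)^{-2}$.
\item[(ii)] For $\alpha=1$ and $d\ge2$, there are $L,c>0$ such that, for every $r\in(0,1/4]$, some state-constraint solution with $|u|+|\nabla u|\le L$ satisfies $\osc_{C_r}D_1u\ge c|\log r|^{-2}$.
\item[(iii)] For $\alpha\in(1,2)$ and $d\ge2$, there is a state-constraint solution in some $C_\rho$ with $u(t,x',0)=-t-|x_1|$.
\end{enumerate}
\end{theorem}

For the model equation of \cite{DPT1}, the Lipschitz class is the class of well-posedness.

\begin{proposition}\label{prop:exist}
Let $\alpha\in[1,2)$, $\lambda>0$, $\nu\in(0,1)$, and $a_{ij}=\delta_{ij}$. Let $H$ be smooth on $\bR\times\overline{\bR^d_+}\times\bR^d$, with $\nu I\le H_{pp}\le\nu^{-1}I$ and $|H|+|\nabla_zH|\le\nu^{-1}(1+|p|^2)$. Then the Dirichlet problem in $\bR\times\bR^d_+$ has exactly one bounded Lipschitz solution.
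\end{proposition}

\begin{remark}
Assumption \ref{ass} is preserved when one flattens a smooth boundary or subtracts a smooth function from $u$. Hence Theorems \ref{thm:sc} and \ref{thm:dir} apply in any smooth domain $\Omega$, with smooth Dirichlet data and any diffusion $\operatorname{dist}(x,\partial\Omega)A_{ij}(z)D_{ij}$ with $(A_{ij})$ smooth and positive definite. We do not treat nonconvex $H$, and we give no rate in Theorem \ref{thm:dir}\,(i).
\end{remark}

\begin{remark}
The exponent $\gamma$ in Theorem \ref{thm:dir}\,(ii) cannot be increased. Indeed, for $\gamma\in(0,1)$, the function $u=\int_0^{y}\gamma s^\gamma(2-s^\gamma)^{-1}ds$ solves $|Du|^2+\gamma D_du=y\Delta u$. Also, the equation alone does not exclude shocks: for $d=2$, the function $u=-|x|$ solves $|Du|^2+D_2u-1=y\Delta u$.
\end{remark}

\begin{remark}\label{rem:sub}
Let $\alpha<1$ and $a_{ij}=\delta_{ij}$, and let $u$ be a Lipschitz solution vanishing on $\Gamma_1$. Then $|\Delta u|\le Ny^{-\alpha}$. The odd extension of $u(t,\cdot)$ therefore satisfies $\int_{B_r}|\Delta u|\le Nr^{d-\alpha}$ on all small balls, and so $Du(t,\cdot)\in C^{1-\alpha}$ locally. This exponent is optimal, since $D_du=\tan(y^{1-\alpha}/(1-\alpha))$ gives a solution of $|Du|^2+1=y^\alpha\Delta u$ for small $y$.
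\end{remark}

\section{Preliminary analysis and semiconcavity}\label{sec:3}

Until Section \ref{sec:6} we take $\alpha=1$, except in Lemma \ref{lem:comp}. We assume $|u|+|\nabla u|\le L$. Constants $N,c>0$ depend only on $d,\lambda,a_{ij},H,L$ unless stated otherwise.

Three standard facts are used throughout. First, the class of equations is invariant under $u\mapsto s^{-1}u(z_0'+sz)$, so local results need only be proved near the origin. Second, the rescaled equation is uniformly parabolic in a ball of radius $y/2$ around a point of height $y$. Interior estimates thus show that $u$ is smooth in $C_1$ and
\begin{equation}\label{eq:int}
|\nabla^ku|\le N_ky^{1-k}\quad\text{in }C_{3/4},\qquad k\ge1 .
\end{equation}
Third, the absence of active points in an open part of the boundary is preserved under locally uniform convergence of solutions and operators \cite[Section 6]{CIL}.

\subsection{A comparison lemma}

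\begin{lemma}\label{lem:comp}
Let $\alpha\in[1,2)$, and let $u$ solve the Dirichlet problem in a relatively open subset $O$ of the closed half space. Let $v$ be locally Lipschitz in $O$ and smooth for $y>0$, with $y^\alpha|D^2v|$ locally bounded in $O$. Suppose that $\sP[v]\le-\delta<0$ for $y>0$ and that $v\le0$ for $y=0$. If $v-u$ attains a positive maximum over $O$, then the set of maximum points is not compact.
\end{lemma}

\begin{proof}
Suppose that this set is compact. Shrinking $O$, we may assume that $v>u$ in $O$. Then $u<0$ on $O\cap\{y=0\}$, so $O$ contains no active point.

Let $\rho_1$ be a standard mollifier on $\bR^d$ at scale $\ep$. Take $0\le\chi\in C_0^\infty((0,1))$ with unit integral, and put $\rho_2(s)=\ep s^{-1}\chi(\ep\log(\ep^2/s))$. Then $\rho_2\in C_0^\infty((0,\ep^2))$ has unit integral, and
\[
\sup s\rho_2+\int|(s\rho_2)'|\,ds\le N\ep .
\]
With $\zeta=(\zeta',s)$ and $\rho=\rho_1(\zeta')\rho_2(s)$, the function $v^\ep(z)=\int v(z+\zeta)\rho\,d\zeta$ is smooth up to $\{y=0\}$. In this proof $N$ may depend on $v$. By Jensen's inequality and the bound on $y^\alpha|D^2v|$, near the maximum set we have
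\[
\sP[v^\ep](z)\le-\delta+N\ep+a_{ij}(z)\int s\,b(s)D_{ij}v(z+\zeta)\rho\,d\zeta ,
\]
where $b(s)=((y+s)^\alpha-y^\alpha)/s$ is bounded and nondecreasing in $s$. After one integration by parts, the last term is at most $N\int|\nabla_\zeta(sb\rho)|\,d\zeta\le N\ep$. Thus $\sP[v^\ep]<0$ for small $\ep$. However, $v^\ep-u$ has a positive local maximum near the maximum set of $v-u$. Since $u$ is a supersolution there and $\lambda\ge0$, we get $\sP[v^\ep]\ge0$ at that point, a contradiction.
\end{proof}

\subsection{Semiconcavity in the tangential variables}

\begin{proposition}\label{prop:semi}
If $u$ solves the Dirichlet problem or is a state-constraint solution, then $z'\mapsto u(z',y)-N|z'|^2$ is concave in $\Gamma_{1/2}$ for every $y\in[0,1/2]$.
\end{proposition}

\begin{proof}
It suffices to treat the Dirichlet problem. Fix $z_0\in\overline{C_{1/2}}$ and a unit vector $e\in\bR^d$. We show that, for small $h>0$,
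\begin{equation}\label{eq:second}
u(z_0'+he,y_0)+u(z_0'-he,y_0)-2u(z_0)\le Nh^2 .
\end{equation}
Let $K\ge1$ be a constant chosen in Step 2. Put $\sigma=1/(128K)$ and
\[
\phi=\tfrac1{64}-|x-x_0|^2-K(t-t_0+\sigma),\qquad O=\{\phi>0,\ t>t_0-\sigma,\ y\ge0\}.
\]
Then $\phi(z_0)=1/128$ and $O\subset C_{2/3}\cup\Gamma_{2/3}$.

\smallskip\noindent\textbf{Step 1: an approximate subsolution.}
Constants in this step may depend on $K$. The function $u_h(z)=u(z'+h\sigma^{-1}(t-t_0+\sigma)e,y)$ solves
\[
\partial_tu_h+\tilde H(h,z,u_h,Du_h)=y\,\tilde a_{ij}(h,z)D_{ij}u_h ,
\]
where $\tilde H$ and $\tilde a_{ij}$ are smooth, $\tilde H(0,z,r,p)=\lambda r+H(z,p)$, and $\tilde a_{ij}(0,z)=a_{ij}(z)$. Put
\[
m=\tfrac12(u_h+u_{-h}),\qquad \omega=\tfrac12(u_h-u_{-h}),\qquad \pi=D\omega .
\]
By \eqref{eq:int},
\begin{equation}\label{eq:basic}
|\omega|+y|\pi|+|m-u|\le Nh,\qquad y|m-u|\le Nh^2 .
\end{equation}
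We average the equations for $u_{\pm h}$, expand in $h$, and use the uniform convexity of $H$ on bounded sets. This gives
\begin{equation}\label{eq:mean}
\sP[m]\le-c|\pi|^2+Nh^2+Nhy|D\pi| .
\end{equation}
Subtracting the two equations instead gives $\omega_t+B\cdot\pi-ya_{ij}D_{ij}\omega=f$, where $B=\frac12\int_{-1}^1H_p(z,Dm+s\pi)\,ds$. By \eqref{eq:int}, we have $|B|+y|DB|\le N$ and $|Df|\le N(|\pi|+h/y)$. Differentiating in $x$, we find
\[
|\pi_t-ya_{ij}D_{ij}\pi|\le N\big(|D\pi|+|\pi|/y+h/y\big).
\]

Let $S=y|\pi|^2$. By \eqref{eq:int}, $S$ is Lipschitz, $y|D^2S|\le N$, and $S=0$ on $\{y=0\}$. Moreover,
\begin{align*}
S_t-ya_{ij}D_{ij}S&=2y\pi\cdot(\pi_t-ya_{ij}D_{ij}\pi)-2y^2a_{ij}D_i\pi\cdot D_j\pi-4ya_{dj}\pi\cdot D_j\pi\\
&\le-cy^2|D\pi|^2+N(|\pi|^2+h^2),
\end{align*}
and $S+|DS|\le N(|\pi|^2+y|\pi||D\pi|)$. Combine this with \eqref{eq:mean} and Young's inequality. For a fixed small $\theta>0$ with $\theta|DS|\le1/2$, we obtain $\sP[m+\theta S]\le N_1h^2$. After enlarging $N_1$, \eqref{eq:basic} shows that $w=m+\theta S-u$ satisfies
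\[
w\le N_1h,\qquad yw\le N_1h^2,\qquad w=0\ \text{ when }t=t_0-\sigma .
\]

\smallskip\noindent\textbf{Step 2: localization.}
Let $\psi=Mh^2/\phi$ with $M>\max\{N_1,2N_1^2\}$. On the set $\{w>\psi\}$ we have $y\le\phi$ and $h/\phi\le N_1/M$. Hence, on this set,
\[
|D\psi|\le Mh^2\phi^{-2}\le\tfrac12,\qquad y|D^2\psi|\le N(d)Mh^2\phi^{-2},\qquad\psi_t=KMh^2\phi^{-2}.
\]
It follows that $v=m+\theta S-\psi$ satisfies
\[
\sP[v]\le N_1h^2-(K-N_0)Mh^2\phi^{-2}\quad\text{in }\{w>\psi,\ y>0\}.
\]
Here $N_0$ depends only on $d$, $\sup|a_{ij}|$, and $\sup_{|p|\le L+1}|H_p|$, and not on $K$. Take $K=N_0+1$, so that $\sP[v]\le-(M-N_1)h^2$. Also $v\le0$ on $\{y=0\}$.

If $v-u=w-\psi$ were positive somewhere in $O$, it would attain its maximum on a compact subset of $\{w>\psi\}$. This contradicts Lemma \ref{lem:comp}. Thus $w(z_0)\le128Mh^2$, which implies \eqref{eq:second}.
\end{proof}

\section{Equations with constant coefficients}\label{sec:4}

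For a boundary point $z_0$, let $n=n(z_0)=(a_{1d},\dots,a_{dd})/a_{dd}$, evaluated at $z_0$. For a suitable invertible matrix $T$, the map
\begin{equation}\label{eq:change}
x\mapsto\big(T(x'-yn'),\,y/a_{dd}(z_0)\big)
\end{equation}
turns $ya_{ij}(z_0)D_{ij}$ into $y\Delta$. It sends $n$ to a positive multiple of $e_d$ and preserves concavity in $z'$. Blow-up limits therefore solve equations of the form
\begin{equation}\label{eq:model}
U_t+G(DU)=y\Delta U\quad\text{in }\bR\times\bR^d_+ .
\end{equation}

\subsection{The nonlinear equation}
In this subsection $G$ is smooth and superlinear, with $G_{pp}>0$.

\begin{lemma}\label{lem:1d}
A Lipschitz state-constraint solution of \eqref{eq:model} of the form $U=\xi\cdot z'+\phi(y)$ is affine, and $G_{p_d}(DU)\le0$.
\end{lemma}

\begin{proof}
Write $\xi=(\xi_0,\xi')$ and $\Phi(q)=\xi_0+G(\xi',q)$. Then $q=\phi'$ is a bounded solution of $yq'=\Phi(q)$ on $(0,\infty)$. This equation is autonomous in $\log y$. So either $q$ is a constant zero of $\Phi$, or $\Phi$ has two zeros and $q$ decreases from the larger to the smaller one. For $p<q(0+)$, the function $U-\xi\cdot z'-py$ has a local minimum at the origin, so $\Phi(p)\ge0$. Hence $q(0+)$ is the smallest zero of $\Phi$. It follows that $q$ is constant and $\Phi'(q)\le0$.
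\end{proof}

\begin{lemma}\label{lem:hopf}
Let $\sL=\partial_t+b\cdot D-y\Delta$ with $b$ constant and $b_d\le0$. Let $f\ge0$ be Lipschitz on the closed half space and smooth for $y>0$, with $\sL f\ge0$. If $f(\cdot,0)$ is positively homogeneous of degree one, then $f(z',0)=0$ whenever $t\le0$.
\end{lemma}

\begin{proof}
Otherwise $f(z_1',0)>0$ at a point with $|z_1'|=1/2$ and $t_1<0$. Let
\[
\mu(r)=\inf\{f/y:z\in C_r,\ t\le0\},\qquad f_r(z)=r^{-1}f(rz)-\mu(r)y .
\]
Since $f(0)=0$, we have $0\le\mu\le\sup|\nabla f|$. The functions $f_r$ are uniformly Lipschitz and nonnegative in $C_1\cap\{t\le0\}$. They satisfy $\sL f_r\ge-\mu(r)b_d\ge0$ and $f_r(z_1',0)=f(z_1',0)$.

Put $A=d+1+|b|$, $\rho=t_1^2/(4+4A)$, and $\psi=y(\rho-|z'|^2+Ay)$. The set $\{\psi>0,\ 0<y\le\rho\}$ lies in $\{|z'|<|t_1|/2\}$. On it $\psi\le1$ and
\[
\sL\psi=y\big(-2t-2b'\cdot x'+2(d-1)y-2A\big)+b_d(\rho-|z'|^2+2Ay)<0 .
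\]
The $f_r$ are uniformly positive in a fixed interior ball close to $(z_1',0)$. By the interior weak Harnack inequality, $f_r\ge c$ on $\{|z'|\le|t_1|/2,\ t\le0,\ y=\rho\}$, with $c>0$ independent of $r$. The maximum principle gives $f_r\ge c\psi\ge c\rho y/2$ in $C_{\rho/2}\cap\{t\le0\}$. Hence $\mu(\rho r/2)\ge\mu(r)+c\rho/2$ for every $r$, which contradicts the boundedness of $\mu$.
\end{proof}

\begin{proposition}\label{prop:cone}
Let $U$ be a Lipschitz solution of \eqref{eq:model} that is concave in $z'$. Suppose that $g=U(\cdot,0)$ is positively homogeneous of degree one.
\begin{enumerate}
\item[(a)] If $U$ has no active points, then $g$ is linear.
\item[(b)] If $g\le0$ and $U$ has no active points in $\{g<0\}$, then $g=\tau\min\{t,0\}$ for some $\tau\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be differentiable at $e$, and put $\xi=\nabla'g(e)$, so that $g(e)=\xi\cdot e$. In case (b) assume $\xi\ne0$. Then $e$ is not a maximum point of $g$, so $g(e)<0$. Define
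\[
U^R(z)=U(z'+Re,y)-R\,\xi\cdot e,\qquad R\ge0 .
\]
For fixed $z$, this is a bounded concave function of $R$, since $U$ is Lipschitz and $U^R(0)=0$. Hence it is nondecreasing in $R$. Its limit $\ell$ as $R\to\infty$ is a state-constraint solution, and $\ell(z',0)=\xi\cdot z'$. For each $y$, the function $\ell(z',y)-\xi\cdot z'$ is bounded and concave in $z'$, hence independent of $z'$. By Lemma \ref{lem:1d}, $\ell$ is affine and $b=G_p(D\ell)$ satisfies $b_d\le0$.

Now $f=\ell-U\ge0$, and convexity gives
\[
f_t+b\cdot Df-y\Delta f=G(DU)-G(D\ell)-b\cdot(DU-D\ell)\ge0 .
\]
By Lemma \ref{lem:hopf}, $g(z')=\xi\cdot z'$ for $t\le0$. In particular, $\xi$ does not depend on $e$. This proves (a).

In case (b), either $g=0$, or $\nabla'g\in\{0,\xi\}$ a.e.\ for a single $\xi\ne0$ with $\xi\cdot z'=g\le0$ on $\{t\le0\}$. In the latter case $\xi=(\tau,0)$ with $\tau>0$. Then $g$ is a nondecreasing function of $t$ alone, and $g\le0$ forces $g=\tau\min\{t,0\}$.
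\end{proof}

\subsection{The linearized equation}

\begin{proposition}\label{prop:lin}
Let $G(p)=b\cdot p+\kappa$. Let $w$ be continuous on the closed half space and a smooth solution of \eqref{eq:model}, with no active points. Suppose that $w$ is concave in $z'$ and that
\begin{equation}\label{eq:growth}
|\nabla'w|+y|\nabla^2w|\le N(1+|z|)^{1/2}.
\end{equation}
Then either $w$ is affine, or $w_{yy}(0,y)>0$ for all $y>0$.
\end{proposition}

\begin{proof}
Replacing $w$ by $w(t,x'+b't,y)$, we may assume that $b=-\beta e_d$.

First we show that $\beta\ge0$. For $K\ge M>2\sup_{C_1}|w|$, the minimum of $w+M|z'|^2+Ky$ over $\overline{C_1}$ is attained in $C_1\cup\Gamma_1$. The supersolution inequality at the minimum point gives $-\beta K\le N(M)$. Letting $K\to\infty$ proves the claim.

Put $W=y\Delta w=w_t-\beta w_y+\kappa$. Differentiating the equation, we find
\[
\mathscr MW:=W_t-y\Delta W-\beta W_y+\beta W/y=0 .
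\]
We have $\mathscr My^m=(1-m)(m+\beta)y^{m-1}$ and $\mathscr M|z|^{3/4}\ge-Ny^{-1/4}$. Hence, for a small $\delta>0$,
\[
\Psi=y^{3/4}+\delta|z|^{3/4}\qquad\text{satisfies}\qquad\mathscr M\Psi>0 .
\]

\smallskip\noindent\textbf{Case 1: $\beta>0$.}
By \eqref{eq:growth}, the functions $\pm W+\ep(\Psi+y^{-\beta/2})$ tend to $+\infty$ as $|z|\to\infty$ and as $y\to0$. They are strict supersolutions for $\mathscr M$, so they have no negative minimum. Letting $\ep\to0$ gives $W\equiv0$. Therefore $w_{yy}=-\Delta'w\ge0$ and $\beta^2w_{yy}=w_{tt}\le0$. We conclude that
\begin{equation}\label{eq:vanish}
w_{yy}=\Delta'w=w_{tt}=0 .
\end{equation}
By concavity, \eqref{eq:vanish} implies that $\nabla'w$ depends only on $y$, and it is affine in $y$. By \eqref{eq:growth} it is constant. So $w$ is affine.

\smallskip\noindent\textbf{Case 2: $\beta=0$.}
The concave function $g=w(\cdot,0)$ is twice differentiable at almost every $z_1'$. At such a point, choose a paraboloid $\chi(z')$ touching $g$ strictly from below. As $K\to\infty$, the function $w-\chi+Ky$ has local minima at points tending to $(z_1',0)$. At these points $\chi_t+\kappa-y\Delta'\chi\ge0$. Hence $g_t+\kappa\ge0$ a.e.

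For $h>0$, the function $W^h=h^{-1}(w(t+h,x)-w(t,x))+\kappa$ is thus nonnegative on $\{y=0\}$. It is continuous up to the boundary, solves $\mathscr MW^h=0$, and is $O(|z|^{1/2})$ at infinity. Considering the minimum of $W^h+\ep\Psi$, we get $W^h\ge0$. Hence $W\ge0$, and
\[
w_{yy}=W/y-\Delta'w
\]
is a sum of two nonnegative terms.

Suppose that $w_{yy}(0,y_0)=0$ for some $y_0>0$. Both $W$ and $\Delta'w$ solve $f_t=y\Delta f$, so by the strong maximum principle they vanish for $t\le0$. Since $W=w_t+\kappa\ge0$ is nonincreasing in $t$, it vanishes everywhere. Then $w+\kappa t$ is independent of $t$, and \eqref{eq:vanish} holds. As before, $w$ is affine.
\end{proof}

\section{Proofs of Theorems \ref{thm:sc} and \ref{thm:dir}}\label{sec:5}

\subsection{Continuity of the tangential gradient}

\begin{proof}[Proof of Theorem \ref{thm:dir}\,(i)]
Let $g=u(\cdot,0)$ and $z_0'\in\Gamma_{1/2}$. By Proposition \ref{prop:semi},
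\begin{equation}\label{eq:support}
u(z'+\zeta',y)\le u(z)+\nabla'u(z)\cdot\zeta'+N|\zeta'|^2
\end{equation}
for $z\in C_{1/2}$ and $z'+\zeta'\in\Gamma_{1/2}$. Therefore every limit point of $\nabla'u(z)$ as $z\to z_0'$ lies in the superdifferential $\partial^+g(z_0')$.

Along a sequence $r\to0$, the functions $r^{-1}(u(z_0'+rz)-u(z_0'))$ converge to a Lipschitz function $U$ that is concave in $z'$. Its trace is the directional derivative
\[
U(z',0)=\min\{\xi\cdot z':\xi\in\partial^+g(z_0')\}.
\]
After the change of variables \eqref{eq:change}, $U$ solves \eqref{eq:model}. If $g(z_0')<0$, then Proposition \ref{prop:cone}\,(a) applies, and $\partial^+g(z_0')$ is a single point. If $g(z_0')=0$, then Proposition \ref{prop:cone}\,(b) applies, and $\partial^+g(z_0')=[0,\tau]\times\{0\}$. Both assertions follow.
\end{proof}

In particular, the trace of a state-constraint solution is differentiable everywhere. For such a solution, $z_0'\in\Gamma_{1/4}$, and $r\le1/4$, we define the flatness
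\[
F(r)=r^{-1}\inf_{\ell\ \text{affine}}\ \sup_{C_r(z_0')}|u-\ell| .
\]

\begin{lemma}\label{lem:flat}
As $r\to0$, $F(r)\to0$ uniformly in $z_0'\in\Gamma_{1/4}$ and in all state-constraint solutions with $|u|+|\nabla u|\le L$.
\end{lemma}

\begin{proof}
Take solutions $u^j$, points $z_j'$, and radii $r_j\to0$. Along a subsequence, $z_j'\to z_\infty'$ and $u^j\to u$ uniformly, where $u$ is a state-constraint solution. We may also assume that $r_j^{-1}(u^j(z_j'+r_jz)-u^j(z_j'))\to U$ locally uniformly. Passing to the limit in \eqref{eq:support} for $u^j$, we see that $\nabla'u^j(z_j'+r_jz)$ converges to the gradient $\xi$ of $u(\cdot,0)$ at $z_\infty'$. Thus $U=\xi\cdot z'+\phi(y)$. By \eqref{eq:change} and Lemma \ref{lem:1d}, $U$ is affine. Hence the corresponding values $F(r_j)$ tend to zero.
\end{proof}

\subsection{Flatness controls the weighted Hessian}

\begin{lemma}\label{lem:hess}
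Let $u$ be a state-constraint solution, $z_0'\in\Gamma_{1/4}$, and $r\le1/4$. With all cylinders centered at $z_0'$,
\[
\sup_{C_{r/4}}y|\nabla^2u|+\osc_{C_{r/4}}\nabla'u+\Big(\osc_{C_{r/4}}u_y\Big)^2\le N\ep,\qquad\ep:=F(r)+r .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: reduction to an ODE.}
Let $\ell$ be affine with $|u-\ell|\le r\ep$ in $C_r$, and let $\xi=(\xi_0,\xi')=\nabla'\ell$. Semiconcavity gives
\begin{equation}\label{eq:tan}
|\nabla'u-\xi|\le N_1\ep\quad\text{in }C_{3r/4}.
\end{equation}
Each component $w$ of $\nabla'u-\xi$ satisfies
\begin{equation}\label{eq:diff}
w_t+H_p(z,Du)\cdot Dw-ya_{ij}D_{ij}w=f,\qquad|f|+y|\nabla f|\le N,
\end{equation}
by \eqref{eq:int}. Interior Schauder estimates at scale $y$ yield $y|\nabla\nabla'u|\le N\ep$ in $C_{r/2}$. So the equation implies that $q=u_y$ satisfies
\begin{equation}\label{eq:ode}
|yq_y-\Phi(q)|\le N_2\ep\ \text{ in }C_{r/2},\qquad\Phi(q):=\frac{\xi_0+\lambda u(z_0')+H(z_0',\xi',q)}{a_{dd}(z_0')} .
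\end{equation}
We claim that $|\Phi(q)|\le N\ep$ in $C_{r/4}$. In the next three steps we work on one normal line $\{z'=z_1'\}$ with $z_1'\in\Gamma_{r/4}$, and $K>2N_2$ is a large constant.

\smallskip\noindent\textbf{Step 2: the bound for $y\in[r/8,r/2)$.}
By \eqref{eq:ode}, $|\partial_y\Phi(q)|\le N(|\Phi(q)|+\ep)/y$. Suppose that $|\Phi(q)|>K\ep$ at one point of this interval. By Gronwall's inequality, $\Phi(q)$ has constant sign and $|\Phi(q)|\ge cK\ep$ on the whole interval. Then $u_{yy}$ has constant sign and $|u_{yy}|\ge cK\ep/r$ there. For large $K$ this contradicts $|u-\ell|\le r\ep$.

\smallskip\noindent\textbf{Step 3: the upper bound.}
Suppose that $\Phi(q(y_1))>K\ep$ for some $y_1<r/4$. Since $\Phi$ is convex, the component $I$ of $\{\Phi>K\ep\}$ containing $q(y_1)$ is an unbounded interval. While $q\in I$, we have $yq_y\ge K\ep/2$. If $I$ is unbounded above, then $q$ stays in $I$ up to $y=r/4$, contrary to Step 2. If $I$ is unbounded below, then $q$ stays in $I$ for $y<y_1$. Then $q\to-\infty$ as $y\to0$, contrary to $|q|\le L$.

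\smallskip\noindent\textbf{Step 4: the lower bound.}
Suppose that $\bar q=q(y_1)$ satisfies $\Phi(\bar q)<-K\ep$. By \eqref{eq:ode}, $q_y<0$ whenever $q=\bar q$. Hence $q\ge\bar q$ on $(0,y_1)$. For small $\sigma>0$, put
\[
\varphi=u(z_1',0)+\xi\cdot(z'-z_1')+(\bar q-\ep)y-2N_1\ep\sqrt{|z'-z_1'|^2+\sigma^2}.
\]
By \eqref{eq:tan}, for $y\le y_1$ and $|z'-z_1'|\le r/4$ we have
\[
u-\varphi\ge\ep y+N_1\ep|z'-z_1'|,\qquad\text{while}\qquad(u-\varphi)(z_1',0)=2N_1\ep\sigma .
\]
So $u-\varphi$ has a local minimum at a point with $y\le2N_1\sigma$. At that point $y|D^2\varphi|\le N\ep$ and $|\nabla\varphi-(\xi,\bar q)|\le N\ep$. As there are no active points, the supersolution inequality holds there and gives $\Phi(\bar q)\ge-N\ep$. Here $N$ is independent of $K$, so this is a contradiction for large $K$.

\smallskip
The claim is proved. Together with \eqref{eq:ode}, it gives $y|u_{yy}|\le N\ep$. Finally, $u_y(C_{r/4})$ is a subinterval of $[-L,L]$ on which $|\Phi|\le N\ep$ and $\Phi''\ge c$. Its length is therefore at most $N\sqrt\ep$.
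\end{proof}

\subsection{Almost monotonicity and proof of Theorem \ref{thm:sc}}
Let $u$ and $z_0'$ be as in Theorem \ref{thm:sc}. Put $r_k=2^{-k}$, $F_k=F(r_k)$, and
\[
\eta_2=\max\{F_2,1\},\qquad\eta_{k+1}=\max\{F_{k+1},\eta_k/\sqrt2\}.
\]
Since $F_{k+1}\le2F_k$, we have
\begin{equation}\label{eq:eta}
\eta_k/\sqrt2\le\eta_{k+1}\le2\eta_k,\qquad\sqrt{r_k}\le\eta_k,\qquad F_k+r_k\le2\eta_k .
\end{equation}
By Lemma \ref{lem:flat}, $\eta_k\to0$ uniformly in $u$ and $z_0'$. For large $k$, define the conormal slope
\[
q_k=n\cdot Du(t_0,x_0+r_kn),\qquad n=n(z_0'),\quad x_0=(x_0',0).
\]

\begin{lemma}\label{lem:mono}
There is $c_0>0$ with the following property. For every $\theta>0$ there is $k_*$, independent of $u$ and $z_0'$, such that for all $k\ge k_*$,
\[
q_k-q_{k+1}\ge-\theta\eta_k,\qquad\text{and}\qquad q_k-q_{k+1}\ge c_0\eta_k\quad\text{if }\eta_{k+1}=F_{k+1}.
\]
\end{lemma}

\begin{proof}
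Consider any sequence of solutions $u^j$, points $z_j'$, and indices $k_j\to\infty$. It suffices to show that $(q_{k_j}-q_{k_j+1})/\eta_{k_j}$ has a subsequence with a nonnegative limit, and that this limit is positive if $\eta_{k_j+1}=F_{k_j+1}$ for all $j$.

Write $r=r_{k_j}$ and $\eta=\eta_{k_j}$. Let $\ell_j$ be the tangent plane of $u^j$ at $(z_j',r)$, with $\nabla\ell_j=(\tau_j,P_j)$, and put
\[
w_j(z)=\frac{(u^j-\ell_j)(z_j'+rz)}{r\eta}.
\]
Then $w_j$ and $\nabla w_j$ vanish at $\hat z=(0,1)$. For dyadic $R\ge2$ with $4Rr\le1/4$, Lemma \ref{lem:hess} and \eqref{eq:eta} give
\[
|\nabla'w_j|+y|\nabla^2w_j|\le N\sqrt R\quad\text{in }C_R .
\]
Consequently $|\partial_yw_j|\le N(R)(1+|\log y|)$ in $C_R$. So a subsequence converges, locally uniformly in the closed half space, to a function $w$ satisfying \eqref{eq:growth}. The semiconcavity constant of $w_j$ is at most $Nr/\eta\le N\sqrt r$. Hence $w$ is concave in $z'$.

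Each $w_j$ is a state-constraint solution of
\[
\partial_tw_j+G_j(z,Dw_j)=y\,a_{il}(z_j'+rz)D_{il}w_j,
\]
where
\[
G_j(z,p)=\eta^{-1}\big[\tau_j+\lambda u^j(z_j'+rz)+H(z_j'+rz,P_j+\eta p)\big].
\]
The equation at $\hat z$ shows that $G_j(\hat z,0)$ is bounded. Locally we also have $|\nabla_zG_j|\le Nr/\eta\to0$ and $|D_p^2G_j|\le N\eta\to0$. Thus, along a subsequence, $z_j'\to z_\infty'$ and $G_j\to b\cdot p+\kappa$ locally uniformly. By interior estimates, $w_j\to w$ in $C^2_{\rm loc}(\{y>0\})$.

The limit $w$ solves the limiting linear equation and has no active points. Let $n=n(z_\infty')$. By \eqref{eq:change} and Proposition \ref{prop:lin}, either $w$ is affine or $\partial_n^2w(0,sn)>0$ for all $s>0$. Moreover,
\[
\frac{q_{k_j}-q_{k_j+1}}{\eta}\longrightarrow\int_{1/2}^1\partial_n^2w(0,sn)\,ds\ge0 .
\]
If $\eta_{k_j+1}=F_{k_j+1}$, then $\sup_{C_{1/2}}|w_j-\ell|\ge2^{-3/2}$ for every affine $\ell$. In this case $w$ is not affine, and the integral is positive.
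\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
Apply Lemma \ref{lem:mono} with $\theta=c_0/20$, and put $p_k=q_k+\frac{c_0}2\eta_k$. Let $k\ge k_*$. If $\eta_{k+1}=F_{k+1}$, then $p_k-p_{k+1}\ge\frac{c_0}2\eta_k$ because $\eta_{k+1}\le2\eta_k$. Otherwise $\eta_{k+1}=\eta_k/\sqrt2$, and $p_k-p_{k+1}\ge\big(\frac{c_0}2(1-2^{-1/2})-\theta\big)\eta_k$. In both cases,
\begin{equation}\label{eq:decr}
p_k-p_{k+1}\ge\tfrac{c_0}{20}\,\eta_k .
\end{equation}
The bounded sequence $p_k$ thus decreases to a limit $p_\infty$. Set $E_k=p_k-p_\infty>0$.

There is a fixed integer $k_0$ such that the points $(t_0,x_0+r_mn)$ with $m\ge k$ all lie in $C_{r_{k-k_0}/4}(z_0')$. After enlarging $k_*$, Lemma \ref{lem:hess} and \eqref{eq:eta} give $|q_k-q_m|\le N\sqrt{\eta_k}$ for $m\ge k\ge k_*$. Hence $E_k\le N\sqrt{\eta_k}$, and \eqref{eq:decr} yields
\[
E_k-E_{k+1}\ge cE_k^2 .
\]
It follows that $1/E_{k+1}\ge1/E_k+c$, and so $E_k\le N/k$ for $k\ge2k_*$. Summing \eqref{eq:decr}, we get $\sum_{m=k}^{2k}\eta_m\le N/k$. Thus $\eta_m\le N/k^2$ for some $m\in[k,2k]$. Lemma \ref{lem:hess} at the scale $r_m$ bounds the left-hand side of \eqref{eq:est} by $N/k^2$ for $r\le r_{2k+2}$. This proves \eqref{eq:est} for small $r$. For the remaining $r$, it follows from \eqref{eq:int}.

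Finally, take two points of $C_{1/8}$ at a small distance $\delta$. If both have height at least $\sqrt\delta$, their gradients differ by at most $N\sqrt\delta$, by \eqref{eq:int}. Otherwise they lie in one cylinder $C_{2\sqrt\delta}(z_0')$, and \eqref{eq:est} applies. This gives the stated moduli.
\end{proof}

\subsection{The active set}

\begin{lemma}\label{lem:active}
Let $u$ solve the Dirichlet problem, and let $z_0\in\Gamma_1$. Suppose that $H(z_0,q_1e_d)<0$ and $u\ge q_1y-o(|z-z_0|)$ as $z\to z_0$. Then $u\ge q_2y$ near $z_0$ for some $q_2$ with $H(z_0,q_2e_d)<0$. Moreover, all boundary points near $z_0$ are active.
\end{lemma}

\begin{proof}
Choose $q_2<q_1$ with $H(z_0,q_2e_d)<0$. For $z_1'\in\Gamma_r(z_0')$, let $v=q_2y-\delta|z'-z_1'|^2/r$. In $C_r(z_1')$,
\[
\sP[v]\le H(z_0,q_2e_d)+N(\delta+r)<0
\]
if $\delta$ and $r$ are small. On the top and the lateral boundary of this cylinder, we have $u-v\ge\min\{q_1-q_2,\delta\}r-o(r)$. This is positive if $\delta$ is fixed first and $r$ is then taken small. Lemma \ref{lem:comp} gives $v\le u$, so $u(z_1',y)\ge q_2y$ for $0\le y\le r$. In particular, $u=0$ on $\Gamma_r(z_0')$. The test function $q_2y$ shows that the boundary points near $z_0$ are active.
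\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dir}\,(ii)--(iv)]
Let $z_0\in\cA$, and take $\varphi$ as in Definition \ref{def} with $\varphi(z_0)=u(z_0)=0$. Since $\varphi\le u\le0$ on the boundary near $z_0$, we have $\nabla'\varphi(z_0)=0$. So Lemma \ref{lem:active} applies with $q_1=\varphi_y(z_0)$, and $\cA$ is open. For $z'$ near $z_0'$, the function
\[
\Phi(z',q)=H(z',qe_d)/a_{dd}(z')
\]
has two simple zeros $q_-(z')<q_2<q_+(z')$. In the rest of the proof of (ii), we work in a small neighborhood of $z_0$, on which the constants may depend.

Since $|u|\le Ly$, taking $|\zeta'|=\sqrt y$ in \eqref{eq:support} gives $|\nabla'u|\le N\sqrt y$. Whenever $|\nabla'u|\le Ny^\sigma$ with $\sigma\in(0,1)$, Step 1 of the proof of Lemma \ref{lem:hess} shows that $y|\nabla\nabla'u|\le Ny^\sigma$. With $s=-\log y$ and $q=u_y$, we then have
\begin{equation}\label{eq:ode2}
q_s=-\Phi(z',q)+O(e^{-\sigma s}).
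\end{equation}
We first use this with $\sigma=1/2$. For large $s$, the bounded function $q(z_0',\cdot)$ can cross a level where $\Phi\ne0$ in one direction only. So it converges, and the limit is a zero of $\Phi(z_0',\cdot)$. Since $u\ge q_2y$, the limit is $q_+(z_0')$.

For small $\delta>0$, the interval $(q_+(z_0')-\delta,q_+(z_0')+\delta)$ is forward invariant for \eqref{eq:ode2} when $s$ is large and $z'$ is close to $z_0'$. By continuity of $q$ at a fixed height, it follows that $u_y\to q_+(z_0')$ as $z\to z_0$. In particular, $H_{p_d}(z,Du)>0$ near $z_0$.

Let $\sL$ be the operator in \eqref{eq:diff}, let $\sigma\in(0,1)$, and let $z_1$ be a boundary point near $z_0$. For a small $\delta'>0$,
\[
\sL\big(y^\sigma+\delta'|z-z_1|^\sigma\big)\ge cy^{\sigma-1}.
\]
Also $|\sL\nabla'u|\le N$, and $\nabla'u$ vanishes continuously on the boundary. The maximum principle, evaluated on the normal line through $z_1$, gives $|\nabla'u|\le Ny^\sigma$. Thus \eqref{eq:ode2} holds for every $\sigma<1$.

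If moreover $\sigma<\gamma$, then $\Phi_q\ge(\sigma+\gamma)/2$ near $(z_0',q_+)$. Integrating \eqref{eq:ode2} gives $|q-q_+(z')|\le Ny^\sigma$. Therefore $|\nabla^2u|\le Ny^{\sigma-1}$ near $z_0$, and (ii) follows.

Near a point of $\Gamma_1\setminus\overline\cA$, $u$ is a state-constraint solution. So (iii) follows from Theorem \ref{thm:sc} by scaling.

To prove (iv), suppose that $\nabla u$ has a limit at $z_0$. By (ii) and the continuity of the simple zero $q_+$, this limit is $(0,q_+e_d)$. Also $u(z_0)=0$. Hence Lemma \ref{lem:active} applies with any $q_1\in(q_-,q_+)$, and $z_0\in\cA$. This is impossible, since $\cA$ is open and $z_0\in\partial\cA$.
\end{proof}

\section{Proofs of Theorem \ref{thm:opt} and Proposition \ref{prop:exist}}\label{sec:6}

\subsection{Optimality}
We construct solutions between barriers in the two variables $(x_1,y)$.

\begin{lemma}\label{lem:bar}
Let $\alpha\in[1,2)$, let $\ep,\rho\in(0,1]$, and let $R=(-2\rho,2\rho)\times(0,2\rho)$. Suppose that $v\in C(\overline R)\cap C^\infty(R)$ satisfies
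\[
|Dv|^2-\ep^2\le y^\alpha\Delta v,\qquad v\le\bar v:=y-\ep|x_1| .
\]
Then there is $U$ with $v\le U\le\bar v$ such that $u=U(x_1,y)-\ep^2t$ is a state-constraint solution of $u_t+|Du|^2=y^\alpha\Delta u$ in $C_\rho$. Moreover, $|\nabla u|\le N(\alpha)$ in $C_\rho$.
\end{lemma}

\begin{proof}
Let $R_k\Subset R$ be smooth domains increasing to $R$. Solve $|DU_k|^2-\ep^2=y^\alpha\Delta U_k$ in $R_k$ with $U_k=\bar v$ on $\partial R_k$. The functions $y\pm\ep x_1$ are supersolutions and $v$ is a subsolution. So $U_k$ exists by the method of sub- and supersolutions for quadratic growth \cite{AC}, after approximating the boundary data from above by smooth functions. By comparison, $v\le U_{k+1}\le U_k\le\bar v$.

We use the following case of \cite[Theorem 3.1]{AT}. If $|Dw|^2-\ep^2=a\Delta w$ in $B_2$, and $\sqrt a$ is bounded and Lipschitz with constant $\Lambda$, then $|Dw|\le N(\Lambda)$ in $B_1$. At a point $x_0$ of height $y_0$, apply this to $w(x)=s^{-1}U_k(x_0+sx)$ with $s=y_0/8$. Since $\alpha\ge1$, the constant $\Lambda$ is independent of $y_0$. Thus $U=\lim U_k$ is a solution with $|DU|\le N$ in $(-3\rho/2,3\rho/2)\times(0,3\rho/2)$.

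It remains to show that $|D\varphi(x_0)|\ge\ep$ whenever $U-\varphi$ has a strict local minimum at a point $x_0$ with $y_0=0$. If $U(x_0)=\bar v(x_0)$, then $\bar v-\varphi$ also has a local minimum at $x_0$, so $|D_1\varphi(x_0)|=\ep$. Suppose that $U(x_0)<\bar v(x_0)$. Since $U_k$ decreases to $U$, the functions $U_k-\varphi$ have local minima relative to $\overline{R_k}$ at points $x_k\to x_0$, with $U_k(x_k)\to U(x_0)$. For large $k$ these points are not on $\partial R_k$. Hence $|D\varphi|^2-\ep^2\ge y^\alpha\Delta\varphi$ at $x_k$, and we let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(i) The equation is checked directly. A test function touching $u$ from below at a boundary point has $\varphi_t=0$, so no point is active.

(ii) Let $\delta=r/2$, $T(y)=\log(1+y/\delta)$, and $\ep=(2+2T(2))^{-2}$, so that $\ep\ge c|\log r|^{-2}$. Put
\[
v=-\ep\sqrt{x_1^2+(y+\delta)^2}+2\ep\int_0^yT(s)\,ds,\qquad0\le y\le2 .
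\]
Since $2\ep T\le1$, we have $v\le\bar v$. Since $4\ep T(1+T)\le1$,
\[
|Dv|^2-\ep^2\le4\ep^2T^2\le\frac{\ep T}{1+T}\le\ep(1-e^{-T})=\frac{\ep y}{y+\delta}\le y\Delta v .
\]
Lemma \ref{lem:bar} with $\rho=1$ gives $U$ with $U(0,0)\ge-\ep\delta$ and $U(\pm2\delta,0)\le-2\ep\delta$. By the mean value theorem, $\osc_{C_r}D_1u\ge\ep$.

(iii) Let $\ep=1$, $s=2x_1/y$, and $v=y^2-\frac y2\log(2\cosh s)$. Then $v\le\bar v$ for $y\le1$, and $v(x_1,0)=\bar v(x_1,0)=-|x_1|$. We compute
\[
D_1v=-\tanh s,\qquad v_y=2y-\tfrac12A(s),\qquad\Delta v=2-y^{-1}\big(2+\tfrac{s^2}2\big)\sech^2s,
\]
where $A(s)=\int_{|s|}^\infty\sigma\sech^2\sigma\,d\sigma$. Since $\sigma\le\sinh\sigma$, we have $0<A(s)\le\sech s$. Therefore
\[
|Dv|^2-1-y^\alpha\Delta v\le4y^2-2y^\alpha+\Big[y^{\alpha-1}\big(2+\tfrac{s^2}2\big)-\tfrac34\Big]\sech^2s .
\]
For small $y$, the bracket is positive only if $|s|\ge y^{(1-\alpha)/2}$. In that case the last term is at most $y^\alpha$, by the exponential decay of $\sech$. Since $\alpha<2$, the right-hand side is negative for small $y$. Lemma \ref{lem:bar} with small $\rho$ gives the required solution.
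\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
Let $u$ and $v$ be bounded Lipschitz solutions. Interior estimates at the scale $y^\alpha$ show that $y^\alpha|D^2v|$ is locally bounded. For a suitable $N$ and all small $\ep>0$, the function $v-\ep\log(2+|z|^2)-N\ep$ is a strict subsolution that is nonpositive on the boundary. Lemma \ref{lem:comp} and $\ep\to0$ give $v\le u$. This proves uniqueness.

For existence, constants depend only on $d,\alpha,\lambda,\nu$. Let $M=\lambda^{-1}\sup|H(\cdot,0)|$ and $S_k=\{1/k<y<k\}$ with $k\ge2$. The classical theory for quadratic growth \cite[Chapter V]{LSU}, applied on bounded cylinders exhausting $S_k$, gives a solution $u_k$ in $S_k$ with
\[
u_k=0\ \text{ on }\{y=1/k\},\qquad u_k=M\ \text{ on }\{y=k\},\qquad|u_k|\le M,
\]
and with $Du_k$ bounded. Comparison holds in $S_k$ by the same logarithmic penalization. Since $H\ge\frac\nu4|p|^2-N$, it gives $u_k\le N(y-1/k)$.

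Let $\zeta'\in\bR^d$ be small and $\mu=1-2\nu^{-2}|\zeta'|$. Uniform convexity gives
\[
H(z,\mu p)\le\mu H(z,p)+(1-\mu)H(z,0)-\tfrac\nu2\mu(1-\mu)|p|^2\le\mu H(z+\zeta',p)+N|\zeta'| .
\]
Thus $\mu u_k(z'+\zeta',y)-N|\zeta'|$ is a subsolution for a larger $N$, and it lies below $u_k$. Hence $|\nabla'u_k|\le N$.

Next fix $z_0$ with $2/k\le y_0\le k/2$, and let $\rho=\min\{y_0^\alpha,1\}/8$. We claim that $\osc_{B_\rho(x_0)}u_k(t_0,\cdot)\le N\rho$. This is clear if $y_0\ge1$. Otherwise, let $\phi(y)$ be the mollification of $u_k(t_0,\cdot,y)$ in $x'$ at the scale $\rho$, evaluated at $x_0'$. The equation, Jensen's inequality, and the bound on $\nabla'u_k$ give
\[
\rho\,\phi''\ge c(\phi')^2-N\qquad\text{for }|y-y_0|\le2\rho .
\]
If $|\phi'|$ were large at a point with $|y-y_0|\le\rho$, then $\phi'$ would blow up within distance $\rho$ of that point. So $|\phi'|\le N$ there, and the claim follows.

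The function $w(x)=\rho^{-1}(u_k(t_0,x_0+\rho x)-u_k(z_0))$ is therefore bounded in $B_1$ and satisfies $|\Delta w|\le N(1+|Dw|^2)$. The interior gradient estimate for such functions \cite[Chapter IV]{LU} gives $|Du_k(z_0)|\le N$.

A subsequence of $u_k$ now converges, locally uniformly in $\{y>0\}$, to a Lipschitz solution $u$ with $|u|\le M$ and $u\le Ny$. Comparison in $S_k$ gives $u_k\ge u-N/k$. Suppose that $u-\varphi$ has a strict local minimum at a boundary point $z_0$ with $u(z_0)<0$. Then $u_k-\varphi$ has local minima relative to $\overline{S_k}$ at points $z_k\to z_0$, with $u_k(z_k)\to u(z_0)<0$. Hence $z_k\in S_k$ for large $k$. Passing to the limit in the equation at $z_k$ shows that $z_0$ is not active. Thus $u$ solves the Dirichlet problem.
\end{proof}

\end{document}
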